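\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{Notation}[thm]{Notation}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{say}[thm]{}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[On the anti-canonical divisor of conic bundles]{On the anti-canonical
divisor of conic bundles over the projective space: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E08, 14C20; Secondary 14J26, 14M22.}
\keywords{Conic bundles, Calabi-Yau pairs, linear systems}

\begin{abstract}
Massarenti and Mella proved that, for a general minimal conic bundle
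$Z\to\PP^{n-1}$ with $n\geq 3$ and discriminant of degree $d$, no multiple of
$-K_Z$ is effective when $d=4n$, and $-K_Z$ is not pseudo-effective when
$d>4n$. We give a short proof. A divisibility property of polynomials reduces
both statements to the fact that three suitable involutions of $\PP^1$ preserve
no non-empty set of at most a given number of points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Smooth complex Fano varieties are rationally connected \cite{KMM92}. One may ask
conversely how much positivity the anti-canonical divisor of a rationally
connected variety must have on some birational model. A very weak requirement is
that the model $X$ underlies a numerical Calabi-Yau pair, that is,
$K_X+\Delta\equiv 0$ for a pseudo-effective divisor $\Delta$.

Conic bundles over projective spaces are a natural test for this question.
J.~Koll\'ar showed that a general conic bundle over $\PP^2$ with discriminant of
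degree at least $19$ has no such model \cite{Ko17}. For the conic bundle itself,
A.~Massarenti and M.~Mella obtained the following bound in every dimension
\cite[Theorems 1.1 and 3.10]{MM}.

\begin{thm}\label{main}
Let $\pi:Z\to\PP^{n-1}$ be a general minimal conic bundle whose discriminant has
degree $d$.
\begin{itemize}
\item[(i)] If $n\geq 3$ and $d\geq 4n$, no non-zero multiple of $-K_Z$ is
effective.
\item[(ii)] If $n\geq 2$ and $d\geq 4n+1$, then $-K_Z$ is not pseudo-effective.
\end{itemize}
\end{thm}

Some generality hypothesis is necessary \cite[Example 20]{Ko17}. We use that of
\cite{MM}, spelled out in Paragraph \ref{gen}. As in \cite{MM}, it imposes one
open condition for each multiple of $-K_Z$. For (ii), finitely many of these
conditions suffice (Remark \ref{open}).

Over a line of $\PP^{n-1}$ the theorem becomes an interpolation problem. On
$\PP^1\times\PP^1$ it says that, for $n\geq 3$, no curve of bidegree $(mn,2m)$
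has multiplicity $m$ at $4n$ general points. The solution in \cite{MM} uses two
auxiliary curves of positive genus with non-torsion normal bundles, a
degeneration to a reducible surface, and the transversality theorem of
\cite{CM98}. C.~Ciliberto and R.~Miranda \cite{CM22} proved a more general
statement on plane curves, by a degeneration which in the present case ends in
Nagata's theorem for a square number of points. The recent proof of Nagata's
conjecture treats the analogous square case with a non-torsion line bundle and a
deformation to the normal cone, see \cite[Proposition 2.3]{OAI26} and
\cite[Section 1.3]{Ec26}.

The proof given here needs none of these tools. We split the points into $n$
groups of four and let each group fall into a fiber. In a suitable basis of
binary forms the multiplicity conditions are divisibility conditions on
polynomials in one variable, so their limit can be read off. The limit curve
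consists of the $n$ fibers, each taken $m$ times, and of $2m$ horizontal lines.
Each group forces the set of these lines to be invariant under an involution of
$\PP^1$ that we are free to choose, and three involutions are too many.

Collisions of four multiple points were studied by L.~\'Evain \cite{Ev04} and by
Ciliberto and Miranda \cite{CM05}. In particular, it is known that four points
colliding to a point force the limit curve to cut a sum of members of a pencil
of degree two on the exceptional line, see \cite[Section 1]{CMR22}. Our Lemma
\ref{four} is an explicit counterpart of this for points falling into a fiber.
What we add is that $n$ such collisions at once use up the whole degree of the
curve, so that no residual linear system is left to study. The restriction to
the generic line, and the ideas behind Lemma \ref{psef} and Remark \ref{open},
come from Koll\'ar \cite[Lemma 9]{Ko17}; the first two are also used in
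\cite{MM}. The independent unirationality results of \cite{MM} are not discussed
here.

\subsection*{Organization of the paper}
The base field $k$ is perfect and of characteristic different from two. Section
\ref{prel} fixes the definitions. Section \ref{proof} contains the proof of
Theorem \ref{main}, whose core is Lemma \ref{four} and Theorem \ref{empty}.

\section{Hirzebruch surfaces and general conic bundles}\label{prel}
Fix an integer $n\geq 2$. We write $\F_e\to\PP^1$ for the Hirzebruch surface over
an algebraically closed field, $F$ for a fiber, and $C_0$ for a section with
$C_0^2=-e$. Every other section lies in $|C_0+bF|$ for some $b\geq e$. For such
$b$ we have $(C_0+bF)^2=2b-e$ and $h^0(C_0+bF)=2b-e+2$.

\begin{Notation}
Let $\bp=(p_1,\dots,p_d)$ be distinct points of $\F_e$, and $S$ their blow-up. Set
$$D:=-K_S+(n-2)F,\qquad \ell_m(\bp):=h^0(S,mD).$$
Thus $\ell_m(\bp)$ is the dimension of the space of sections of
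$-mK_{\F_e}+m(n-2)F$ with multiplicity at least $m$ at every $p_i$. It is upper
semicontinuous in $\bp$.
\end{Notation}

\begin{say}\label{elem}
Let $S$ be the blow-up of $\F_0$ at $d\geq 1$ points on distinct fibers. In one
reducible fiber, contract the strict transform of the fiber instead of the
exceptional curve. This elementary transformation presents $S$, with the same
classes $F$ and $D$, as a blow-up of $\F_1$ at $d$ distinct points.
\end{say}

\begin{Definition}
A conic bundle $\pi:Z\to\PP^{n-1}$ is a flat morphism from a normal projective
variety whose fibers are plane conics. Its discriminant is the divisor
parametrizing singular fibers. It is extremal if the inverse image of every
prime divisor is irreducible, and minimal if moreover it has no rational
section. A divisor on $Z$ is pseudo-effective if its numerical class is a limit
of classes of effective $\mathbb{Q}$-divisors.
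\end{Definition}

These are the conventions of \cite[Definitions 5 and 6]{Ko17}, adopted in
\cite{MM}, where extremality is also expressed as relative Picard number one.
Since the fibers are Gorenstein and the base is smooth, $K_Z$ is Cartier. We
denote by $H$ the pull-back of a hyperplane.

\begin{say}\label{gen}
Let $\kappa$ be the function field of the Grassmannian of lines in $\PP^{n-1}$,
and $L$ the generic line, defined over $\kappa$. Set $S_\kappa:=\pi^{-1}(L)$ and
$S:=S_\kappa\times_\kappa\overline{\kappa}$.

Following \cite[Paragraph 2.3]{MM}, a conic bundle with discriminant of degree
$d$ is \emph{general} if the ruled surface $S$ is the blow-up of some $\F_e$ at
points $\bp=(p_1,\dots,p_d)$ in general position. No bound on $e$ is assumed. Of
general position we use only the following properties.
\begin{itemize}
\item[$(G_0)$] The points lie on distinct fibers and outside $C_0$, and for
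$b\geq e$ no member of $|C_0+bF|$ contains $2b-e+2$ of them.
\item[$(G_m)$] For $m\geq 1$: the function $\ell_m$, on $d$-tuples of distinct
points of $\F_e$, takes its minimum at $\bp$.
\end{itemize}
Each of them defines a dense open subset of $\F_e^d$. The definition in
\cite{MM} is phrased with a general line and applied to the generic one. Nothing
is lost by this: a blow-down over a general line is a specialization of one over
the generic line, and the conditions are open.
\end{say}

\section{Anti-canonical divisors and involutions of the line}\label{proof}
Let $\pi:Z\to\PP^{n-1}$ be a general minimal conic bundle with discriminant of
degree $d$. The variety of pairs $(z,\Lambda)$, with $\Lambda$ a line through
$\pi(z)$, is a $\PP^{n-2}$-bundle over $Z$, and $S_\kappa$ is its generic fiber
over the Grassmannian. Hence $S\to Z$ is flat and dominant. So effective divisors
on $Z$ restrict to effective divisors on $S$, and the restrictions of distinct
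prime divisors have no common component.

The surface $S$ is cut out in $Z_{\overline{\kappa}}$ by $n-2$ members of $|H|$,
and $K_S^2=8-d$. By adjunction,
\begin{equation}\label{adj}
(-K_Z)_{|S}=D,\qquad H_{|S}=F,\qquad D\cdot F=2,\qquad D^2=4n-d.
\end{equation}

\begin{Lemma}\label{psef}
If $d>4n$ and $-K_Z$ is pseudo-effective, there is a prime divisor
$G\sim -aK_Z+bH$ with integers $a\geq 1$ and $b\leq 0$. In particular $-aK_Z$ is
effective.
\end{Lemma}
\begin{proof}
The generic fiber of $\pi$ is a smooth conic without rational points, so its
Picard group is generated by the canonical class. The inverse image of a prime
divisor of $\PP^{n-1}$ is irreducible, and it is reduced because the fibers of
$S$ are. Hence every prime divisor of $Z$ is linearly equivalent to $-aK_Z+bH$
for some integers $a\geq 0$ and $b$, with $b>0$ if $a=0$.

Suppose that $b>0$ for all prime divisors. For any $\varepsilon>0$ the closed
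cone spanned by $H$ and $-K_Z+\varepsilon H$ does not contain $-K_Z$. As $-K_Z$
is pseudo-effective, there are therefore prime divisors $G_i$ whose ratios
$s_i=b_i/a_i$ decrease strictly to $0$. They are distinct, so (\ref{adj}) gives
$$0\leq (D+s_iF)\cdot(D+s_{i+1}F)=4n-d+2(s_i+s_{i+1}).$$
This fails for large $i$.
\end{proof}

We turn to the interpolation problem, over any algebraically closed field
$\Omega$. Fix $m\geq 1$. Let $x$ be the coordinate on the base of
$\F_0=\PP^1\times\PP^1$ and $y$ the coordinate on the fiber. Let $V$ be the space
of binary forms of degree $2m$, written as polynomials in $y$ with zeros counted
on $\PP^1$. The sections of $-mK_{\F_0}+m(n-2)F$ form the space
$$\mathcal{P}:=\{f\in V[x]\;:\;\deg_x f\leq mn\}.$$

\begin{Lemma}\label{four}
Let $Q,R,J$ be a basis of the binary quadratic forms such that $QR$ has four
distinct zeros. Every $f\in V[x]$ can be written uniquely as
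$$f=\sum_{i=0}^{m}g_i(x)\,Q^iR^{m-i}+\sum_{i=0}^{m-1}h_i(x)\,JQ^iR^{m-1-i}.$$
Let $\alpha\neq\beta$ be elements of $\Omega$. If $f$ has multiplicity at least
$m$ at the four points $\{x=\alpha,\ Q=0\}\cup\{x=\beta,\ R=0\}$, then for all
$i$
\begin{equation}\label{div}
(x-\alpha)^{m-i}(x-\beta)^{i}\mid g_i,\qquad
(x-\alpha)^{m-i}(x-\beta)^{i+1}\mid h_i.
\end{equation}
\end{Lemma}
\begin{proof}
The functions $Q/R$ and $J/R$ generate $\Omega(y)$, and $Q/R$ has degree two. So
$1$ and $J/R$ are linearly independent over $\Omega(Q/R)$. Hence the $2m+1$ forms
$Q^iR^{m-i}$, $JQ^iR^{m-1-i}$ are linearly independent, and are a basis of $V$.

For $0\leq s\leq m$ the multiples of $Q^s$ in $V$ form a space of dimension
$2(m-s)+1$. This is the number of basis elements in which $Q$ has exponent at
least $s$, so these elements span it. Write $f=\sum_r(x-\alpha)^rf_r$ with
$f_r\in V$. The two conditions on the fiber $x=\alpha$ say that $Q^{m-r}$ divides
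$f_r$ for $r<m$. Thus a basis element in which $Q$ has exponent $i$ does not
occur in $f_r$ for $r<m-i$; that is, its coefficient in $f$ is divisible by
$(x-\alpha)^{m-i}$. Symmetrically, the coefficient of a basis element in which
$R$ has exponent $l$ is divisible by $(x-\beta)^{m-l}$. Taking $l=m-i$ and
$l=m-1-i$ gives (\ref{div}).
\end{proof}

\begin{thm}\label{empty}
Let $e\in\{0,1\}$ and $m\geq 1$. Assume that $n\geq 3$ and $d\geq 4n$, or that
$n=2$ and $d\geq 9$. Then $\ell_m(\bp)=0$ for some $d$-tuple $\bp$ of distinct
points of $\F_e$.
\end{thm}
\begin{proof}
By semicontinuity and Paragraph \ref{elem} it is enough to treat $e=0$. Adding
points cannot increase $\ell_m$, so we may take $d=4n$ if $n\geq 3$, and $d=9$ if
$n=2$. Suppose that $\ell_m(\bp)>0$ for every $\bp$.

Choose $\lambda\in\Omega^*$ of multiplicative order greater than $2m$. Consider
the double covers $\varphi_j:\PP^1\to\PP^1$ and their covering involutions
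$\sigma_j$:
$$
\begin{array}{lll}
\varphi_1=y+1/y,\quad & \varphi_2=y+\lambda/y,\quad & \varphi_j=y^2-y
\quad (j\geq 3),\\[2pt]
\sigma_1(y)=1/y, & \sigma_2(y)=\lambda/y, & \sigma_j(y)=1-y.
\end{array}
$$
For $j=1,\dots,n$ let $Q_j,R_j$ be quadratic forms defining two distinct
unramified fibers of $\varphi_j$, and complete them to a basis $Q_j,R_j,J_j$. Fix
distinct $\alpha_1,\dots,\alpha_n,\gamma\in\Omega$. For $t\in\Omega$ consider the
points
$$\{x=\alpha_j,\ Q_j=0\}\cup\{x=\alpha_j+t,\ R_j=0\},\qquad j=1,\dots,n,$$
together with $(\gamma,1)$ if $n=2$. For all but finitely many $t$ these are $d$
distinct points.

Let $\Sigma\subset\mathbb{A}^1\times\PP(\mathcal{P})$ be the set of pairs
$(t,[f])$ such that, for every $j$, the coefficients of $f$ with respect to
$Q_j,R_j,J_j$ satisfy (\ref{div}) with $(\alpha,\beta)=(\alpha_j,\alpha_j+t)$. If
$n=2$ we also require $f(\gamma,1)=0$. These conditions make sense for every $t$.
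They are closed, because the remainder of a division by a monic polynomial
depends polynomially on the coefficients. So the image of $\Sigma$ in
$\mathbb{A}^1$ is closed. By Lemma \ref{four} it contains all but finitely many
$t$, and hence it contains $0$.

Take $(0,[f])\in\Sigma$. For each $j$, condition (\ref{div}) now says that
$(x-\alpha_j)^m$ divides the $g_i$ and $(x-\alpha_j)^{m+1}$ divides the $h_i$.
Since $\deg_xf\leq mn$, it follows that
$$f=u(y)\prod_{j=1}^n(x-\alpha_j)^m\qquad\text{with}\quad 0\neq u\in V.$$
Dividing by $(x-\alpha_j)^m$ and setting $x=\alpha_j$ kills the terms containing
$J_j$. So $u$ is a homogeneous polynomial in $Q_j,R_j$, and hence a product of
linear combinations of $Q_j$ and $R_j$. The zero set $T\subset\PP^1$ of $u$ is
therefore a union of fibers of $\varphi_j$, that is,
$$\sigma_j(T)=T\qquad\text{for } j=1,\dots,n.$$

The set $T$ is non-empty, has at most $2m$ points, and is stable under
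$\sigma_2\sigma_1:y\mapsto\lambda y$. So $T\subset\{0,\infty\}$, and $0\in T$
because $\sigma_1$ exchanges $0$ and $\infty$. If $n\geq 3$ then
$1=\sigma_3(0)\in T$. If $n=2$ then $f(\gamma,1)=0$ gives $1\in T$. In both cases
we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S\to\F_e$ and $\bp$ be as in Paragraph \ref{gen}.

\begin{Claim}
We have $e\leq 1$.
\end{Claim}
\begin{proof}
Suppose that $e\geq 2$. By $(G_0)$ the strict transform $\widetilde{C}_0$ has
self-intersection $-e\leq -2$, while every other section of $S$ has
self-intersection at least $(2b-e)-(2b-e+1)=-1$. So $\widetilde{C}_0$ is fixed by
$\Aut(\overline{\kappa}/\kappa)$. It is therefore defined over a finite purely
inseparable extension of $\kappa$, which has odd degree.

Thus the generic fiber of $S_\kappa\to L$, a smooth conic over $\kappa(L)$, has a
point of odd degree. Adding a multiple of the canonical divisor gives a divisor
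of degree one, so the conic has a rational point by Riemann--Roch. This conic is
the base change of the generic fiber of $\pi$ to $\kappa(L)$. The latter is the
function field of the variety of point-line flags, and so is purely
transcendental over $k(\PP^{n-1})$. Specializing the variables yields a rational
section of $\pi$, against minimality.
\end{proof}

Assume the hypotheses of (i) or of (ii), and let $m\geq 1$. The Claim, Theorem
\ref{empty} and $(G_m)$ give $h^0(S,mD)=0$. By (\ref{adj}), $-mK_Z$ is not
effective. Neither is $mK_Z$, which has negative degree on the fibers. This
proves (i), and (ii) follows from Lemma \ref{psef}.
\end{proof}

\begin{Remark}\label{open}
Part (ii) holds under the single Zariski open condition given by
$(G_0),\dots,(G_{2n+1})$, because the integer $a$ in Lemma \ref{psef} is at most
$2n+1$. Indeed, $G$ restricts to an integral curve $C\subset S_\kappa$ of class
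$aD+bF$. The field $H^0(C,\mathcal{O}_C)$ embeds in
$H^0(\mathcal{O}_{C\cap F})$ for a fiber $F$ defined over $\kappa$, so
$h^0(\mathcal{O}_C)\leq 2a$. Using $K_S=-D+(n-2)F$ and $b\leq 0$ we get
$$-4a\leq -2\chi(\mathcal{O}_C)=C\cdot(C+K_S)\leq a(a-1)(4n-d)+2a(n-2).$$
Hence $(a-1)(d-4n)\leq 2n$.
\end{Remark}

\begin{Remark}
The proof shows why (i) needs $n\geq 3$. For $n=2$ and $d=8$ only $\sigma_1$ and
$\sigma_2$ are available, and both preserve $\{0,\infty\}$. In this case $-K_Z$
is in fact effective, since $h^0(\F_e,-K_{\F_e})=9$ for $e\leq 1$.
\end{Remark}

\end{document}
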